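\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Binding at strong coupling and at large cutoff]{Binding Energy and
Enhanced Binding in Non-Relativistic QED at Strong Coupling and at Large Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Pauli-Fierz Hamiltonian without dipole approximation. We prove that
every potential with a nontrivial negative part binds the particle, with or
without spin, when the fine structure constant $\alpha$ is large. For a spinless
particle and a short-range potential, the critical strength of the potential is
of exact order $\alpha^{-1}$. For a spinless particle it also tends to zero as
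the ultraviolet cutoff $\Lambda$ grows, at any fixed $\alpha$. In both limits the
binding energy tends to the full depth of the potential. For a spinless particle
in a Coulomb potential it grows like $\alpha^{1/4}$ and $\Lambda^{6/7+o(1)}$
respectively.
\end{abstract}
\maketitle

\section{Introduction.}

Consider a charged particle of fixed bare mass in an external potential $V$,
interacting with the quantized radiation field. Let $\Delta_E$ be its binding
energy, and let $\beta_1$ be the value of $\beta$ above which $\beta V$ binds.
Let $e_0$ and $\beta_0$ be the same quantities for the Schr\"odinger operator.
Chen, Vougalter and Vugalter \cite{CVV} proved that $\Delta_E>e_0$ (if $e_0>0$)
and $\beta_1<\beta_0$ (if $V$ is short-range), provided the self-energy is an
eigenvalue of the fibre operator at total momentum zero. These inequalities do
not say how large the two effects are. We address the following questions.
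\begin{enumerate}
\item How far does the binding energy increase when the fine structure constant
$\alpha$, or the ultraviolet cutoff $\Lambda$, becomes large?
\item Can the field make an arbitrarily shallow well bind, and at what rate does
$\beta_1$ tend to zero?
\end{enumerate}

The physical picture is that of a light particle moving quickly inside a heavy
cloud of photons. To bind the particle it is enough to hold the centre of the
cloud in the well. Thus $\beta_1$ should be inversely proportional to the mass of
the cloud, and the Coulomb binding energy should be inversely proportional to the
distance between the particle and the centre.

Griesemer, Lieb and Loss \cite{GLL} showed that $\Delta_E\ge e_0$, and that
$\Delta_E>0$ implies the existence of a ground state. Enhanced binding for small
$\alpha$ was found in \cite{HVV}; in that limit $\beta_1\to\beta_0$
\cite{BV,BLV}. K\"onenberg and Matte \cite{KM} removed the hypothesis of
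\cite{CVV} and proved both strict inequalities for all $\alpha$ and $\Lambda$.
Their result is qualitative, and leaves open whether $\beta_1/\beta_0$ is ever
small. To our knowledge, binding by shallow wells at large $\alpha$ was known
only in the dipole approximation, by Hiroshima and Spohn \cite{HS}, with a
complementary no-binding result in \cite{HSS}. In that approximation the
self-energy operator is quadratic and can be diagonalized. For the Coulomb
potential, Lieb and Loss \cite{LL2} proved the upper bound
$\Delta_E\le C\Lambda^{6/7}$ in the spinless model, using their bound
$C\Lambda^{12/7}$ on the self-energy \cite{LL1}.

The closest recent work is that of Futakuchi on the spinless model without a
potential. In \cite{F1} the order $\Lambda^{12/7}$ of the self-energy is shown to
be exact. In \cite{F2} the effective mass, defined by the curvature of the
energy-momentum relation at zero, is bounded below by $\Lambda^{8/7-\varepsilon}$
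for large $\Lambda$ and by $c\sqrt\alpha$ for large $\alpha$. The true rate in
$\alpha$, the finiteness of this mass, and its relation to binding are listed
there as open.

We treat both questions for the full model. For a spinless particle we find the
exact order $\alpha^{-1}$ of $\beta_1$ and the exact order $\alpha^{1/4}$ of the
Coulomb binding energy, and we show that the exponent $6/7$ of Lieb and Loss is
optimal. We also obtain that the effective mass is finite for all $\alpha$ and
$\Lambda$, and of exact order $\alpha$ at strong coupling.

Our trial states localize a field-dependent position $X$ instead of the
coordinate $x$ of the particle. For large $\alpha$, $X$ is the coordinate given
by the classical Pauli-Fierz transformation, plus a quadratic correction that
removes the leading error of the dipole approximation. For large $\Lambda$, $X$
is the centre of the region in which the field fluctuations are suppressed. The
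use of a position read off from the field, the device of locating a deep core
first and a shallow level set afterwards, and the resulting exponent $8/7$ all
appear in \cite{F2}. We give a different proof of the estimates on such a
position, which does not need the asymptotics of \cite{F1}. The lower bound on
$\beta_1$ comes from a complex translation in the path integral, in the spirit of
McBryan and Spencer \cite{MS}.

\section{Definitions and main theorems.}

We take $\hbar=c=1$ and bare mass $\frac12$. The one-photon space is
$\mathfrak h=\{h\in L^2(\R^3;\mathbb C^3):k\cdot h(k)=0\}$, and $\Pi(k)$ is the
projection onto $k^\perp$. Let $\mathcal F$ be the Fock space over $\mathfrak h$,
with vacuum $\Omega$. Put $\phi(h)=a(h)+a^*(h)$, $\omega=|k|$ and
$H_f=d\Gamma(\omega)$. Scalar products are antilinear in the first argument. The
vector potential is
\[
A_j(x)=\phi(G_{x,j}),\qquad
G_{x,j}(k)=\frac{\chi(|k|/\Lambda)}{2\pi|k|^{1/2}}\,e^{-ikx}\,\Pi(k)e_j ,
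\]
and $B=\operatorname{curl}A$. Here $\chi$ is a fixed measurable function with
$0\le\chi\le1$, $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $(1,\infty)$. The sharp
cutoff is allowed. With $p=-i\nabla_x$ and $v=p+\sqrt\alpha A(x)$ let
\begin{equation}
T=v^2+g\sqrt\alpha\,\sigma\cdot B(x)+H_f,\qquad H=T+V(x).
\end{equation}
For $g=0$ these operators act in $L^2(\R^3)\otimes\mathcal F$. For $g=1$ they act
in $L^2(\R^3;\mathbb C^2)\otimes\mathcal F$, and $T=(\sigma\cdot v)^2+H_f$. In
both cases $T\ge H_f$. The operators are defined by their quadratic forms on
$\mathcal Q=D(|p|)\cap D(H_f^{1/2})$, and $T[\psi]$ denotes the form of $T$.

We assume that $V\in L^2_{loc}(\R^3)$ is real, tends to zero at infinity, and
does not depend on $\alpha$ or $\Lambda$. No symmetry is required. Let
$V_-=\max(-V,0)$ and
\[
E_0=\inf\operatorname{spec}T,\qquad E_1=\inf\operatorname{spec}H,\qquad
\Delta_E=\Delta_E(V)=E_0-E_1\ge0,
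\]
\[
\beta_1=\inf\{\beta>0:\Delta_E(\beta V)>0\},\qquad M=1+\alpha\Lambda+E_0 .
\]
The function $\beta\mapsto\Delta_E(\beta V)$ is convex and vanishes at zero, so
it is positive for all $\beta>\beta_1$.

We consider two regimes:
\begin{itemize}
\item[(S)] $\alpha\to\infty$, with $\Lambda>0$ fixed and $g=0$ or $g=1$;
\item[(U)] $\Lambda\to\infty$, with $\alpha>0$ fixed and $g=0$.
\end{itemize}
An inequality holds in a regime if it holds for all sufficiently large values of
the growing parameter, with constants $c,C>0$ independent of that parameter.

\begin{thm}[The increase of the binding energy]\label{t1}
\leavevmode
\begin{enumerate}
\item[i)] In both regimes, $\Delta_E\to\|V_-\|_\infty\in[0,\infty]$.
\item[ii)] Let $V=-Z|x|^{-1}$ with $Z>0$. In {\rm(S)} we have
$\Delta_E\ge c\alpha^{1/4}$, and for $g=0$ also $\Delta_E\le C\alpha^{1/4}$.
In {\rm(U)}, for every $\varepsilon>0$,
\[
\Lambda^{6/7-\varepsilon}\le\Delta_E\le C\Lambda^{6/7}.
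\]
\end{enumerate}
\end{thm}

\begin{thm}[Enhanced binding]\label{t2}
Let $V_-\ne0$.
\begin{enumerate}
\item[i)] In {\rm(S)} we have $\beta_1\le C\alpha^{-1}$. In {\rm(U)} we have
$\beta_1\le\Lambda^{-8/7+\varepsilon}$ for every $\varepsilon>0$.
\item[ii)] Let $g=0$ and $V_-\in L^{3/2}\cap L^3$. With an absolute constant
$c>0$, for all $\alpha,\Lambda>0$,
\[
\beta_1\ge\frac{c}{M\,(\|V_-\|_{3/2}+\|V_-\|_3)},
\]
and $T+\beta V$ has no ground state for $0<\beta<\beta_1$. In particular
\[
c\alpha^{-1}\le\beta_1\le C\alpha^{-1}\ \text{ in {\rm(S)}},\qquad
c\Lambda^{-12/7}\le\beta_1\le\Lambda^{-8/7+\varepsilon}\ \text{ in {\rm(U)}}.
\]
\end{enumerate}
\end{thm}

\noindent{\em Remarks.}
1. For the sharp cutoff, $\Delta_E>0$ implies that $H$ has a ground state
\cite[Theorem 2.1]{GLL}. Hence in either regime every $V$ with $V_-\neq0$
eventually produces a ground state, however large its positive part is.

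2. The short-range potentials of \cite{CVV}, with
$|V|\le C(1+|x|)^{-2-\delta}$, satisfy the assumption of Theorem 2\,ii).

3. We do not determine the exponent of $\beta_1$ in (U). For $g=1$ we do not
treat (U), and we prove no lower bound on $\beta_1$.

\medskip
The operator $T$ commutes with the total momentum $P_{tot}=p+P_f$, where
$P_f=d\Gamma(k)$. Let $E(P)$ be the bottom of the spectrum of its fibre at
$P_{tot}=P$.

\begin{cor}\label{c1}
Let $g=0$. For all $\alpha,\Lambda>0$ and all $P$ we have
$E(P)-E_0\ge c\min(P^2/M,|P|)$, with an absolute constant $c>0$. In {\rm(S)},
\[
c\,\alpha^{-1}P^2\le E(P)-E_0\le C\alpha^{-1}P^2\qquad\text{for }|P|\le\alpha .
\]
\end{cor}

\section{Proof of Theorem 1.}

We first derive a variational inequality for a general position $X$, and then
choose $X$. Throughout, $\theta:\R\to[0,1]$ is a fixed smooth nonincreasing
function with $\theta=1$ on $(-\infty,\frac12]$, $\theta=0$ on $[1,\infty)$ and
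$(\theta')^2\le C\theta$. We will often use the standard bound
\begin{equation}\label{field}
\|\phi(h)\psi\|\le C\big(\|h\|+\|\omega^{-1/2}h\|\big)\|(H_f+1)^{1/2}\psi\| .
\end{equation}

Call $h\in\mathfrak h$ real if $\overline{h(k)}=h(-k)$. The vectors $G_{x,j}$ are
real. We use two realizations of $\mathcal F$ as a Gaussian $L^2$ space. In the
{\em magnetic} representation the operators $\phi(h)$, $h$ real, are Gaussian
random variables with covariance $(h,h')$, and $D$ is the $\mathfrak h$-valued
gradient determined by $D\phi(h)=h$. In the {\em electric} representation the
same holds with $\phi(ih)$ in place of $\phi(h)$. In both,
$\|H_f^{1/2}\psi\|=\|\omega^{1/2}D\psi\|$.

Fix one of the representations. A real function $F$ of $x$ and the field will be
called {\em regular} if its weak derivatives $\nabla_xF$, $DF$ and
$\omega^{1/2}DF$ are bounded. Then $[v_j,F]=-i\,\partial^v_jF$, where
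\[
\partial^v_jF=\partial_{x_j}F\ \ \text{(magnetic)},\qquad
\partial^v_jF=\partial_{x_j}F-2\sqrt\alpha\,(G_{x,j},DF)\ \ \text{(electric)}.
\]
The second formula follows from $[\phi(h),\phi(ih')]=2i(h,h')$ for real $h,h'$.
Define the cost of $F$ by
\[
\cC(F)=|\partial^vF|^2+\|\omega^{1/2}DF\|_{\mathfrak h}^2 ,
\]
summed over the components if $F$ is vector valued. Let $q\ge0$ be the form of
$T-E_0$. For bounded regular $F$ and $\psi\in\mathcal Q$, the product rule gives
$F\psi\in\mathcal Q$ and the IMS formula
\begin{equation}\label{ims}
q[F\psi]=\Re\,q(F^2\psi,\psi)+(\psi,\cC(F)\psi).
\end{equation}
This holds for $g=1$ as well, since $(\sigma\cdot\partial^vF)^2=|\partial^vF|^2$.

For given $\alpha$ and $\Lambda$ choose normalized $\psi_n\in\mathcal Q$ with
$q[\psi_n]\to0$, and write
\[
\av{F}=\limsup_{n\to\infty}(\psi_n,F\psi_n),\qquad
\Pr(\mathcal E)=\av{\one_{\mathcal E}} .
\]
The functional $\av\cdot$ is monotone and subadditive, and $\av{H_f}\le E_0$. For
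bounded regular $F$ the sequence $q[F^2\psi_n]$ is bounded. By the Schwarz
inequality for $q$, the first term on the right of (\ref{ims}) then tends to zero
along $\psi_n$. Hence
\begin{equation}\label{apriori}
\limsup_n q[F\psi_n]\le\av{\cC(F)},\qquad
\limsup_n T[F\psi_n]\le E_0\av{F^2}+\av{\cC(F)} .
\end{equation}

A {\em position} is a regular $\R^3$-valued function $X$ such that $X-x$ is
bounded. Let $f\in C_0^\infty(\R^3)$ be real with $\|f\|=1$. Apply (\ref{ims}) to
$F=f(X-z)$ and integrate over $z\in\R^3$. Since $\int f^2=1$ and
$\int f\nabla f=0$, we get
\begin{equation}\label{loc}
\int q[f(X-z)\psi]\,dz\le q[\psi]+\|\nabla f\|^2(\psi,\cC(X)\psi).
\end{equation}
The following lemma extends the averaging argument of \cite{GLL}, where $X=x$.

\begin{lem}\label{lvar}
Let $X$ and $f$ be as above, and let $\Phi(a)=\int V(y)f(y+a)^2dy$. Then
\[
-\Delta_E\le\|\nabla f\|^2\av{\cC(X)}+\av{\Phi(X-x)} .
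\]
\end{lem}

\begin{proof}
By translation invariance, $T+V(x-z)\ge E_1$ for every $z$. Evaluate this
inequality on $f(X-z)\psi_n$ and integrate over $z$. Now use (\ref{loc}) and
$\int V(x-z)f(X-z)^2dz=\Phi(X-x)$, and let $n\to\infty$.
\end{proof}

We need a position that is close to $x$ and has small cost.

\begin{lem}\label{lpos}
In {\rm(S)} we have $E_0\le C\alpha^{1/2}$, and there is a position $X$, with
$X-x$ translation invariant, such that
\begin{equation}\label{posS}
\av{\cC(X)}\le C\alpha^{-1},\qquad \av{|X-x|^2}\le C\alpha^{-1/2}.
\end{equation}
In {\rm(U)} we have $E_0\le C\Lambda^{12/7}$, and for every $\varepsilon>0$ there
is a position $X$ such that
\begin{equation}\label{posU}
\av{\cC(X)}\le C\Lambda^{-8/7+\varepsilon},\qquad
\av{|X-x|^2}\le C\Lambda^{-12/7+\varepsilon}.
\end{equation}
\end{lem}

\begin{proof}
We treat (S) here and (U) in the Appendix.

Let $f$ be real, normalized and supported in $|x|\le r$, with
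$\|\nabla f\|^2\le Cr^{-2}$. Put $\psi=f(x)e^{-i\sqrt\alpha\,x\cdot A(0)}\Omega$,
multiplied by a constant unit spinor if $g=1$. Then
\begin{align*}
\|v\psi\|^2&=\|\nabla f\|^2+\alpha\int f^2\sum_j\|G_{x,j}-G_{0,j}\|^2dx,\\
\|H_f^{1/2}\psi\|^2&=\alpha\int f^2\,\Big\|\omega^{1/2}\sum_jx_jG_{0,j}\Big\|^2dx .
\end{align*}
Since $\|\sigma\cdot v\psi\|^2\le3\|v\psi\|^2$, we obtain
$E_0\le C(r^{-2}+\alpha r^2)$ for both values of $g$. The choice
$r=\alpha^{-1/4}$ gives $E_0\le C\alpha^{1/2}$.

To construct $X$ we use the electric representation. By rotation invariance
$(G_{x,i},G_{x,j})=\kappa_0\delta_{ij}$ with $\kappa_0>0$. Also
$(G_{x,i},\partial_{x_l}G_{x,j})=0$, because the integrand is odd in $k$. Put
\[
\xi_j(y)=\frac{\phi(iG_{y,j})}{2\kappa_0\sqrt\alpha}.
\]
When $\xi$ and its derivatives are evaluated at $y=x$, we therefore have
\[
\partial^v_i\xi_j=\partial_i\xi_j-\delta_{ij},\qquad
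\partial^v_i(\partial_l\xi_j)=\partial_i\partial_l\xi_j .
\]
For $W=\xi(x)+(\xi(x)\cdot\nabla)\xi(x)$ the constant and the linear terms
cancel:
\begin{equation}\label{cancel}
\partial^v_i(x_j+W_j)=\sum_l\big(\partial_i\xi_l\,\partial_l\xi_j
+\xi_l\,\partial_i\partial_l\xi_j\big).
\end{equation}

The stationary Gaussian field $\xi$ is almost surely tempered, with Fourier
transform supported in $|k|\le\Lambda$. So it is reproduced by convolution with a
fixed Schwartz function. By the Schwarz inequality, for derivatives of order
$|m|\le2$,
\begin{equation}\label{band}
|\partial^m\xi(z)|^2\le C(1+|z-x|)^4\int\frac{|\xi(y)|^2\,dy}{(1+|y-x|)^4}.
\end{equation}
Let $\rho=\alpha^{-1}+\int(1+|y-x|)^{-4}|\xi(y)|^2dy$. Then
$|\partial^m\xi(x)|^2\le C\rho$, and (\ref{field}) gives
\begin{equation}\label{rho}
\rho\le C\alpha^{-1}(H_f+1),\qquad\text{hence}\qquad\av\rho\le C\alpha^{-1/2}.
\end{equation}
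Moreover $|\nabla_x\rho|\le4\rho$ and $\|D\rho\|^2\le C\rho/\alpha$, so that
$\cC(\rho)\le C(\rho+\rho^2)$.

Define $X=x+\theta(\rho)W$. This is a position, $X-x$ is translation invariant,
$|X-x|^2\le C\rho$, and $\|\omega^{1/2}DX\|^2\le C/\alpha$. We have
$|\partial^vX|\le C$ everywhere, and by (\ref{cancel}) we have
$|\partial^vX|\le C\rho$ where $\rho<\frac12$. Consequently
\[
\cC(X)\le C\alpha^{-1}+C\rho F^2,\qquad\text{where }
F=\Big(\frac{\rho}{1+\rho}\Big)^{1/2}.
\]
The function $F$ is bounded and regular, and
$\cC(F)=\cC(\rho)/(4\rho(1+\rho)^3)\le C$. Apply the operator inequality in
(\ref{rho}) to $F\psi_n$, and use $H_f\le T$, (\ref{apriori}) and $F^2\le\rho$.
This yields
\[
\av{\rho F^2}\le C\alpha^{-1}\big((E_0+1)\av\rho+C\big)\le C\alpha^{-1},
\]
and (\ref{posS}) follows.
\end{proof}

We can now prove the theorem. Fix $f$. The function $\Phi$ is bounded and
continuous, so for each $\delta>0$ we have
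$\Phi(a)\le\Phi(0)+\delta+C_\delta|a|^2$. By Lemma \ref{lpos}, in both regimes
\begin{equation}\label{pot}
\av{\Phi(X-x)}\le\int Vf^2+o(1).
\end{equation}
Lemma \ref{lvar} gives $\liminf\Delta_E\ge-\int Vf^2$. The supremum of the right
side over $f$ is $\|V_-\|_\infty$. Since $\Delta_E\le\|V_-\|_\infty$, part i) is
proved.

Now let $V=-Z|x|^{-1}$, and let $r^2$ be the upper bound for $\av{|X-x|^2}$ in
Lemma \ref{lpos}. Take $f$ supported in $|y|\le r$ with
$\|\nabla f\|^2\le Cr^{-2}$. Then $\Phi\le0$ everywhere, and $\Phi(a)\le-Z/(3r)$
for $|a|\le2r$. Also $\Pr(|X-x|>2r)\le\frac14$. Hence
\[
\Delta_E\ge\frac Z{4r}-\frac{C\av{\cC(X)}}{r^2}.
\]
The last term is $O(\alpha^{-1/2})$ in (S) and $O(\Lambda^{4/7})$ in (U). This
proves the lower bounds in ii).

The upper bounds follow as in \cite{LL2}. For $g=0$ and $0<\tau<1$ the
diamagnetic inequality gives $Z|x|^{-1}\le\tau T+Z^2/(4\tau)$. Therefore
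$\Delta_E\le\tau E_0+Z^2/(4\tau)$. Take $\tau=\alpha^{-1/4}$ in (S) and
$\tau=\Lambda^{-6/7}$ in (U). \qed

\section{Proof of Theorem 2.}

Choose $f$ with $\int Vf^2=-2\delta<0$. By (\ref{pot}), in both regimes
$\av{\Phi(X-x)}\le-\delta$. Lemma \ref{lvar}, applied to $\beta V$, gives for all
$\beta>0$
\[
\Delta_E(\beta V)\ge\beta\delta-\|\nabla f\|^2\av{\cC(X)} .
\]
So $\beta_1\le C\av{\cC(X)}$, and part i) follows from Lemma \ref{lpos}. For part
ii) we need a lower bound on the energy of a moving particle.

\begin{lem}\label{llow}
Let $g=0$. There is an absolute constant $c>0$ such that for all
$\alpha,\Lambda>0$
\[
T-E_0\ge c\min\big(P_{tot}^2/M,\ |P_{tot}|\big).
\]
\end{lem}

\begin{proof}
All constants in this proof are absolute. Let $x_s$ be Brownian motion with
generator $\Delta$, and let $\mathbb E$ be its expectation, integrated over the
starting point with Lebesgue measure. Let $\Psi=f\otimes e^{i\phi(h)}\Omega$ and
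$\Psi'=f'\otimes e^{i\phi(h')}\Omega$, with $0\le f,f'\in C_0^\infty$ and real
$h,h'$. Such vectors form a total set. The Feynman-Kac formula for $T$
\cite{Hi1,Hi2}, after integration over the Gaussian field with covariance
$e^{-\omega|s-s'|}$, reads
\begin{equation}\label{fk}
(\Psi,e^{-tT}\Psi')=\mathbb E\Big[f(x_0)f'(x_t)
\exp\Big(-\int|I-h+e^{i\nu t}h'|^2d\tau\Big)\Big],
\end{equation}
where
\[
I(k,\nu)=\sqrt\alpha\sum_j\int_0^te^{i\nu s}G_{x_s,j}(k)\,dx^j_s,\qquad
d\tau=\frac{\omega\,dk\,d\nu}{2\pi(\omega^2+\nu^2)} .
\]
Here $I$ is an It\^o integral with values in $L^2(d\tau)$, and we have used
$e^{-\omega|s|}=\pi^{-1}\int\omega(\omega^2+\nu^2)^{-1}e^{i\nu s}d\nu$. Put
\[
J=I+(e^{i\nu t}-1)h,\qquad
R_j=\sqrt\alpha\int_0^te^{i\nu s}G_{x_s,j}\,ds,\qquad wR=\sum_jw_jR_j .
\]
Plancherel's theorem in $\nu$ shows that for every path
\begin{equation}\label{R}
\int|R|^2d\tau\le\alpha t\sum_j\|\omega^{-1/2}G_{0,j}\|^2\le C\alpha\Lambda t .
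\end{equation}

For small $w\in\R^3$ take $\Psi'=e^{-itw\cdot P_{tot}}\Psi$, that is,
$f'=f(\cdot-tw)$ and $h'=e^{-itk\cdot w}h$. In (\ref{fk}) make the
Cameron-Martin shift $x_s\to x_s+sw$, and then substitute $\nu\to\nu+k\cdot w$.
The result is
\begin{equation}\label{shift}
(\Psi,e^{-tT}e^{-itw\cdot P_{tot}}\Psi)=\mathbb E\big[f(x_0)f(x_t)\,
e^{-w\cdot(x_t-x_0)/2-t\,w\cdot w/4}\,e^{-S_w}\big],
\end{equation}
with
\[
S_w=\int\frac{(\bar J+w\bar R)\cdot(J+wR)}{1+\delta_w}\,d\tau,\qquad
\delta_w=\frac{2\nu\,k\cdot w+(k\cdot w)^2}{\omega^2+\nu^2}.
\]

For complex $w$ we have $|\delta_w|\le|w|+|w|^2$. Hence, for a small absolute
$u_0>0$, $S_w$ is almost surely analytic in the complex ball $|w|<u_0$. In this
ball
\[
\Re S_w\ge\int\big(\tfrac12|J|^2-C|J||R|-C|R|^2\big)d\tau\ge-C\alpha\Lambda t .
\]
Since $f$ has compact support and $\mathbb E[f(x_0)f(x_t)]\le\|f\|^2$, the right
side of (\ref{shift}) is analytic in the same ball. The left side is
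$\int e^{-tE}e^{-itw\cdot P}d\mu(E,P)$, where $\mu$ is the joint spectral measure
of $(T,P_{tot})$ in the state $\Psi$. If the Fourier transform of a finite
positive measure on the line extends analytically to a disc around zero, then the
defining integral converges in that disc and equals the extension
\cite[Theorem 7.1.1]{Lu}. Applying this along lines through the origin, we may
put $w=iu$ in (\ref{shift}), with $u\in\R^3$ and $|u|<u_0$.

For $w=iu$ the factor $(1+\delta_w)^{-1}$ has real part $1+O(u^2)$ and imaginary
part $O(|u|)$. The numerator in $S_w$ equals
$|J|^2-|uR|^2+2i\,\Re(\bar J\cdot uR)$. So $\Re S_{iu}$ has no term of first
order in $u$, and by (\ref{R})
\[
\Re S_{iu}\ge(1-C_1u^2)S_0-Cu^2\alpha\Lambda t .
\]
Decrease $u_0$ so that $C_1u_0^2<1$. By H\"older's inequality and (\ref{shift})
at $w=0$,
\begin{align*}
\int e^{-t(E-u\cdot P)}d\mu
&\le e^{Cu^2(1+\alpha\Lambda)t}\,
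\mathbb E\big[f(x_0)f(x_t)e^{-(1-C_1u^2)S_0}\big]\\
&\le e^{Cu^2(1+\alpha\Lambda)t}\,e^{-(1-C_1u^2)E_0t}\,\|f\|^2 .
\end{align*}
Letting $t\to\infty$, we find $E-E_0\ge u\cdot P-C_2Mu^2$ on the support of
$\mu$. The vectors $\Psi$ are total, so this holds on the whole joint spectrum.
It remains to take $u$ parallel to $P$, with $|u|=\min(u_0/2,\,|P|/(2C_2M))$.
\end{proof}

The unitary operator $e^{ix\cdot P_f}$ transforms $P_{tot}$ into $p$ and commutes
with $V$. By the Sobolev inequalities,
\[
\big\|V_-^{1/2}(|p|^{-2}+|p|^{-1})V_-^{1/2}\big\|\le
C_V:=C(\|V_-\|_{3/2}+\|V_-\|_3).
\]
Hence $V_-\le C_V\min(P_{tot}^2,|P_{tot}|)$. Since $M\ge1$, Lemma \ref{llow}
gives $V_-\le c^{-1}C_VM(T-E_0)$. Thus $T+\beta V\ge E_0$ for
$0<\beta\le c/(C_VM)$, which is the lower bound on $\beta_1$. By Lemma
\ref{lpos}, $M\le C\alpha$ in (S) and $M\le C\Lambda^{12/7}$ in (U).

Suppose that $0<\beta<\beta_1$ and that $\psi$ is a ground state of $T+\beta V$.
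Its energy is $E_0$, so $q[\psi]+\beta(\psi,V\psi)=0$. Lemma \ref{llow} gives
$q[\psi]>0$, because $P_{tot}$ has no kernel. Therefore $(\psi,V\psi)<0$, and
$\Delta_E(\beta'V)>0$ for all $\beta'>\beta$. This contradicts $\beta<\beta_1$.
\qed

\begin{proof}[Proof of Corollary \ref{c1}]
The function $E(P)-P^2$ is an infimum of affine functions, so $E$ is continuous.
The lower bounds therefore follow from Lemma \ref{llow}. That lemma also shows
that the distribution of $P_{tot}$ in $\psi_n$ converges to the point mass at
zero. Let $X$ be as in (\ref{posS}). Since $X-x$ is translation invariant,
$e^{iP\cdot X}$ shifts the total momentum by $P$. Applying (\ref{apriori}) to
$\cos(P\cdot X)$ and $\sin(P\cdot X)$, we obtain
\[
E(P)-E_0\le\limsup_nq[e^{iP\cdot X}\psi_n]\le4P^2\av{\cC(X)}\le C\alpha^{-1}P^2.
\qedhere
\]
\end{proof}

\section{Appendix}

We prove Lemma \ref{lpos} in the regime (U). After a dilation of all lengths by
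the factor $\Lambda$, the operator $T$ becomes $\Lambda K$, where
\[
K=\Lambda v^2+H_f
\]
and the cutoff in $v$ is now $1$. We work with $K$ in the magnetic
representation. Let $E_K=\inf\operatorname{spec}K$, let $q$ be the form of
$K-E_K$, and let
\[
\cC(F)=\Lambda|\nabla_xF|^2+\|\omega^{1/2}DF\|^2 .
\]
Then (\ref{apriori}) and (\ref{loc}) hold with $K,E_K$ in place of $T,E_0$. All
gradients $DF$ below are supported where $\omega\le1$. Fix
$0<\varepsilon<\frac1{10}$ and put
\[
L=\Lambda^{1/7},\qquad \ell=L^{1-\varepsilon},\qquad
s_1=L^{-2+5\varepsilon},\qquad s_2=L^{-\varepsilon}.
\]
Constants may depend on $\alpha$, $\chi$ and $\varepsilon$, and $L$ is large. We
will show that $E_K\le CL^5$, and find a position $X$ with
\begin{equation}\label{goal}
\av{\cC(X)}\le CL^{-1+14\varepsilon},\qquad\av{|X-x|^2}\le CL^{2+10\varepsilon}.
\end{equation}
Undoing the dilation multiplies these three quantities by $\Lambda$,
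$\Lambda^{-1}$ and $\Lambda^{-2}$ respectively. As $\varepsilon$ is arbitrary,
this gives Lemma \ref{lpos}.

The first bound is due to Lieb and Loss \cite{LL1}. We include a proof that
covers our class of cutoffs.

\begin{lem}
$E_K\le CL^5$.
\end{lem}

\begin{proof}
Let $f$ be real, normalized and supported in $|x|\le L$, with
$\|\nabla f\|^2\le CL^{-2}$. Define $\Xi\ge0$ on $\mathfrak h$ by
\[
\Xi^2=\alpha\Lambda\sum_j\int f(x)^2\,(G_{x,j},\cdot\,)G_{x,j}\,dx .
\]
Then $\Tr\Xi\le C\Lambda^{1/2}\|f(y)\gamma(-i\nabla_y)\|_1$, where
$\gamma(k)=\chi(|k|)|k|^{-1/2}$. By the Birman-Solomyak inequality
\cite[Theorem 4.5]{Si}, this trace norm is at most
$C\sum_\square\|f\|_{L^2(\square)}\sum_\square\|\gamma\|_{L^2(\square)}$, where
the sums run over the unit lattice cubes. Hence
$\Tr\Xi\le C\Lambda^{1/2}L^{3/2}=CL^5$.

Take the real trial state proportional to $f(x)\exp(-\frac14(\phi,\Xi\phi))$. In
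this state the field has covariance $(1+\Xi)^{-1}$, so its energy is
\[
\Lambda\|\nabla f\|^2+\Tr\frac{\Xi^2}{1+\Xi}
+\frac14\Tr\Big(\omega\frac{\Xi^2}{1+\Xi}\Big)\le CL^5+2\Tr\Xi .\qedhere
\]
\end{proof}

Next we define the points at which the field is quiet. We regard elements of
$\mathfrak h$ also as divergence-free fields of a position variable $y$. Fix a
nonzero smooth radial function $\eta(k)$, $0\le\eta\le1$, with compact support in
$\frac14<|k|<\frac12$. Fix an integer $d\ge62/\varepsilon$. The vectors
$\eta\Pi\hat\lambda$, with $\lambda$ a real smooth vector field supported in the
unit ball, form a real vector space of infinite dimension. Choose orthonormal
$h_j=\eta\Pi\hat\lambda_j$, $j=1,\dots,d$, in this space. Put
$h_{j,y}=e^{-iky}h_j$ and
\[
Q(y)=\sum_{j=1}^d\phi(h_{j,y})^2,\qquad w_s(y)=\theta(Q(y)/s).
\]
The $h_j$ are bounded functions, so $\|\int u(y)h_{j,y}dy\|\le C\|u\|_2$. Using
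$(\theta')^2\le C\theta$, and $Q\le s$ on the support of $w_s$, we get for each
field configuration and each real $u$
\begin{equation}\label{Dw}
\Big\|\int u(y)\,Dw_s(y)\,dy\Big\|^2\le\frac Cs\int u^2w_s\,dy .
\end{equation}

The next lemma says that the particle is surrounded by a large quiet region.

\begin{lem}\label{lhole}
There is $c_0>0$ such that
\[
\Pr\Big(\int_{|y-x|\le\Lambda/2}w_{s_1}(y)\,dy<c_0\ell^3\Big)\le CL^{-40}.
\]
\end{lem}

\begin{proof}
Denote by $U_r(x)$ the ball with centre $x$ and radius $r$. Put
\[
\varrho(x)=\ell^{-3}\int e^{-|y-x|/L}w_{s_1}(y)\,dy,\qquad
B^*(x)=\sup_z\frac{|B(z)|}{(1+|z-x|)^2}.
\]
Inequality (\ref{band}) also holds for $B$. With (\ref{field}) it gives
$\av{(B^*)^2}\le CL^5$, so that $\Pr(B^*>L^{25})\le CL^{-45}$.

Fix a field configuration and let
$\mathcal O=\{x:\varrho(x)\le\frac12,\ B^*(x)\le L^{25}\}$. We claim that
\begin{equation}\label{det}
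\int_{\mathcal O}|u|^2dx\le C\ell^2\int_{\R^3}|vu|^2dx
\qquad(u\in H^1_{loc}(\R^3)).
\end{equation}
We will use the following consequence of Poincar\'e's inequality and
$|\nabla|u||\le|vu|$. If $\mathcal N$ is a subset of positive measure of a ball
$U$ of radius $r$, then
\begin{equation}\label{poin}
\int_U|u|^2\le C\frac{|U|}{|\mathcal N|}
\Big(r^2\int_U|vu|^2+\int_{\mathcal N}|u|^2\Big).
\end{equation}

Let $x_0\in\mathcal O$ and $\mathcal N=\{y\in U_\ell(x_0):Q(y)\ge s_1/2\}$. The
rest of $U_\ell(x_0)$ has volume at most $e\ell^3/2$, because
$\varrho(x_0)\le\frac12$. So $|\mathcal N|\ge\ell^3$.

Fix $y\in\mathcal N$ and $m\ge2+29/\varepsilon$. Let $z$ maximize
$|B(z)|(1+|z-y|)^{-m}$, and put $b=|B(z)|$. Since $\chi=1$ on the support of
$\eta$, each $\phi(h_{j,y})$ is the integral of $B$ against a fixed Schwartz
vector field translated to $y$. Therefore
\[
b\,(1+|z-y|)^{-m}\ge c\,Q(y)^{1/2}\ge c\,s_1^{1/2}\ge cL^{-1}.
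\]
On the other hand, $B^*(x_0)\le L^{25}$ gives $b\le CL^{27}(1+|z-y|)^2$. It
follows that $|z-y|\le L^\varepsilon$ and $b\ge cs_1^{1/2}$.

By maximality, $|B(z')|\le b(1+|z'-z|)^m$ for all $z'$. As $B$ is reproduced by
convolution with a Schwartz function, $|\nabla B|\le Cb$ on $U_1(z)$. Choose the
third axis along $B(z)$. Then $B_3\ge b/2$ on $U_{r_0}(z)$, with a constant
$r_0\in(0,1)$. Let $\zeta_0=\theta(|\cdot-z|/r_0)$. Pair the identity
$\sqrt\alpha B_3u=i[v_1,v_2]u$ with $\zeta_0u$ and integrate by parts. With norms
taken over $U_{r_0}(z)$, this gives
\[
b\int\zeta_0|u|^2\le C\big(\|vu\|^2+\|u\|\|vu\|\big).
\]
By (\ref{poin}), $\|u\|^2\le C\|vu\|^2+C\int\zeta_0|u|^2$. Together these yield
$\|u\|^2\le Cs_1^{-1}\|vu\|^2$. Now apply (\ref{poin}) to the ball
$U=U_{2L^\varepsilon}(y)$ and its subset $U_{r_0}(z)$:
\[
\int_U|u|^2\le CL^{3\varepsilon}(L^{2\varepsilon}+s_1^{-1})\int_U|vu|^2
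\le C\ell^2\int_U|vu|^2 .
\]
Cover $\mathcal N$ by such balls with bounded overlap. This gives
$\int_{\mathcal N}|u|^2\le C\ell^2\int_{U_{2\ell}(x_0)}|vu|^2$. By (\ref{poin})
the same bound holds for $\int_{U_{2\ell}(x_0)}|u|^2$. Finally, cover
$\mathcal O$ by balls $U_{2\ell}(x_0)$, $x_0\in\mathcal O$, with bounded overlap.
This proves (\ref{det}).

We have $|\nabla_x\varrho|\le\varrho/L$, and by (\ref{Dw})
$\|D\varrho\|^2\le Cs_1^{-1}\ell^{-6}L^3\le C$. Let $F_j=\theta(2^j\varrho)$ for
$j\ge1$. These functions vanish for $\varrho\ge\frac12$, and $F_j=1$ on the
support of $F_{j+1}$. Hence $\cC(F_{j+1})\le C_jL^5F_j^2$. Apply (\ref{det}) to
$F_{j+1}\psi_n$, integrate over the field and use (\ref{apriori}):
\begin{align*}
\av{F_{j+1}^2}&\le CL^{-45}+C\ell^2\Lambda^{-1}
\big(E_K\av{F_{j+1}^2}+\av{\cC(F_{j+1})}\big)\\
&\le CL^{-45}+C_jL^{-2\varepsilon}\av{F_j^2}.
\end{align*}
After $\lceil20/\varepsilon\rceil$ steps we have
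$\Pr(\varrho\le2c_0)\le CL^{-40}$ for some $c_0>0$. The region $|y-x|>\Lambda/2$
contributes less than $c_0$ to $\varrho$, and the lemma follows.
\end{proof}

We now bound the quiet volume far from the particle. Let
\[
N_s(r)=\big|\{y:\ r\le|y-x|\le\Lambda,\ Q(y)\le s\}\big| .
\]

\begin{lem}\label{lfar}
Let $s\in\{s_1,s_2\}$ and $L\le R\le\Lambda$. If $Y$ is a position with
$|Y-x|\le R$, then
\[
\av{N_s(8R)}\le CsR^{-2}\big(\av{\cC(Y)}+L^5\big).
\]
\end{lem}

\begin{proof}
We show that for $z\in\R^3$ and $\psi\in\mathcal Q$ supported in $|x-z|\le2R$,
\begin{equation}\label{locfar}
(\psi,N_s(8R)\psi)\le Cs\big(q[\psi]+L^5R^{-2}\|\psi\|^2\big).
\end{equation}
The lemma then follows from (\ref{loc}). Indeed, take $\psi=f(Y-z)\psi_n$, with
$f$ supported in $U_R(0)$ and $\|\nabla f\|^2\le CR^{-2}$, and integrate over
$z$.

To prove (\ref{locfar}) we remove a fraction of the distant photons. Let
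$u(y)=1-\theta(|y-z|/5R)$. This function vanishes for $|y-z|\le5R/2$ and equals
$1$ for $|y-z|\ge5R$. On $\mathfrak h$ define
\[
\kappa=\Pi\eta\,u^2\,\eta\Pi,\qquad j=1-\kappa/4,\qquad j'=(1-j^2)^{1/2},
\]
so that $0\le\kappa\le1$. Choose $\tilde\omega\ge\frac14$ with
$\tilde\omega-\frac14\in C_0^\infty$ and $\tilde\omega=\omega$ on the support of
$\eta$. We have
$u^2\tilde\omega+\tilde\omega u^2=2u\tilde\omega u+[u,[u,\tilde\omega]]$. The
kernel of the double commutator is $(u(y)-u(y'))^2$ times a Schwartz function of
$y-y'$, so its norm is at most $CR^{-2}$. Since $\eta^2\le4\omega$, we get
$\kappa\omega+\omega\kappa\ge\kappa/2-CR^{-2}\omega$. Also
$\kappa\omega\kappa\le\kappa$. Therefore
\begin{equation}\label{gain}
j\omega j\le\omega-\kappa/16+CR^{-2}\omega .
\end{equation}
The functions $\eta G_{0,i}$ are Schwartz functions. Hence for $|x-z|\le2R$
\begin{equation}\label{tail}
\|\kappa G_{x,i}\|+\|j'G_{x,i}\|\le C\|u\,\eta G_{x,i}\|\le CR^{-20}.
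\end{equation}

As in \cite{DG}, the isometry $h\mapsto jh\oplus j'h$ induces an isometry
$\mathcal J:\mathcal F\to\mathcal F\otimes\mathcal F$ with
$(a(h)\otimes1)\mathcal J=\mathcal Ja(jh)$. Evaluate $K\otimes1\ge E_K$ on
$\mathcal J\psi$. By normal ordering,
\begin{align*}
E_K\|\psi\|^2\le{}&\Lambda\sum_i
\big\|\big(v_i-\tfrac14\sqrt\alpha\,\phi(\kappa G_{x,i})\big)\psi\big\|^2\\
&+\alpha\Lambda\sum_i\big(\psi,\|j'G_{x,i}\|^2\psi\big)
+(\psi,d\Gamma(j\omega j)\psi).
\end{align*}
In the first sum use
$\|\varphi+\varphi'\|^2\le(1+R^{-2})\|\varphi\|^2+(1+R^2)\|\varphi'\|^2$. Note
that $\Lambda\le R^7$, and that $\omega\ge\frac14$ on the range of $\kappa$. By
(\ref{field}), (\ref{gain}) and (\ref{tail}), the right side is at most
\[
K[\psi]-\tfrac1{16}(\psi,d\Gamma(\kappa)\psi)+CR^{-2}\big(K[\psi]+\|\psi\|^2\big).
\]
Since $E_K\le CL^5$, we conclude that
\begin{equation}\label{number}
(\psi,d\Gamma(\kappa)\psi)\le C\big(q[\psi]+L^5R^{-2}\|\psi\|^2\big).
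\end{equation}

It remains to show that quiet points require photons. Let
$n_y=\sum_{i=1}^da^*(h_{i,y})a(h_{i,y})$. For $|y-z|\ge6R$ and $h\in\mathfrak h$
we have $(h_{i,y},h)=(\lambda_i(\cdot-y),u\,\eta h)$. By Young's inequality,
\[
\int_{|y-z|\ge6R}n_y\,dy\le C\,d\Gamma(\kappa).
\]
The $d$ modes $h_{i,y}$ can be represented on $L^2(\R^d,dt)$, with $Q(y)=|t|^2$
and $n_y=-\Delta_t+|t|^2/4-d/2$. Hardy's inequality gives
$\one_{Q(y)\le s}\le s|t|^{-2}\le Cs(n_y+1)$. We use this on the orthogonal
complement of the kernel of $n_y$, where $n_y\ge1$. On the kernel, the
expectation of $\one_{Q(y)\le s}$ is at most $Cs^{d/2}$. By the Schwarz
inequality,
\[
\one_{Q(y)\le s}\le Cs\,n_y+Cs^{d/2}.
\]
Integrate this over $6R\le|y-z|\le3\Lambda$. For $|x-z|\le2R$, this region
contains all points counted by $N_s(8R)$. By the choice of $d$,
$\Lambda^3s^{d/2}\le sL^{-9}\le sL^5R^{-2}$. Thus (\ref{number}) implies
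(\ref{locfar}).
\end{proof}

We are ready to construct $X$. Let $\zeta(y)=\theta(|y|/\Lambda)$. For
$s\in\{s_1,s_2\}$ define
\[
d\nu_s=\zeta(y-x)w_s(y)\,dy,\qquad\mu_s=L^{-1}+\nu_s(\R^3),
\]
\[
X_s=x+\frac1{\mu_s}\int(y-x)\,d\nu_s,\qquad
\sigma_s^2=\frac1{\mu_s}\int|y-x|^2d\nu_s .
\]
Then $|X_s-x|\le\sigma_s\le\Lambda$. Differentiation gives
\begin{align*}
\partial_{x_i}X_s&=\frac{e_i}{L\mu_s}
-\frac1{\mu_s}\int(y-X_s)(\partial_i\zeta)(y-x)\,w_s(y)\,dy,\\
DX_s&=\frac1{\mu_s}\int(y-X_s)\,\zeta(y-x)\,Dw_s(y)\,dy .
\end{align*}
In the first integral use $|y-X_s|\le2\Lambda$,
$|\nabla\zeta|^2\le C\zeta/\Lambda^2$ and the Schwarz inequality. In the second
use (\ref{Dw}) and $\int|y-X_s|^2d\nu_s\le4\mu_s\sigma_s^2$. We obtain
\[
\cC(X_s)\le C\Big(\frac{\Lambda}{L^2\mu_s^2}
+\frac{\Lambda N_s(\Lambda/2)}{\mu_s}+\frac{\sigma_s^2}{s\mu_s}\Big).
\]
Since $\mu_s\ge L^{-1}$, $X_s$ is a position and $\cC(X_s)\le CL^{29}$
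everywhere. Since $w_s\ge w_{s_1}$, we have $\mu_s\ge c_0\ell^3$ outside the
event of Lemma \ref{lhole}.

We say that a pair $(b,r_0)$ is {\em admissible} if
\[
\av{N_s(r)}\le sb\,r^{-2}\qquad\text{for all }r\ge r_0\text{ and }s\in\{s_1,s_2\}.
\]
Lemma \ref{lfar} with $Y=x$, for which $\cC(Y)=3\Lambda$, shows that $(CL^7,8L)$
is admissible. In particular $\Lambda\av{N_s(\Lambda/2)}\le C$, and so
\begin{equation}\label{cost}
\av{\cC(X_s)}\le CL^{-1+6\varepsilon}+C\,\frac{\av{\sigma_s^2}}{s\,\ell^3}.
\end{equation}
If $(b,r_0)$ is admissible and $r_0\ge1$, divide $r_0\le|y-x|\le\Lambda$ into
dyadic shells. This gives
\begin{equation}\label{spread}
\av{\sigma_s^2}\le Cr_0^2+Csb\,\ell^{-3}\log L .
\end{equation}
For $s=s_1$ and the pair $(CL^7,8L)$ we get
$\av{\sigma_{s_1}^2}\le CL^{2+9\varepsilon}$. Hence
\begin{equation}\label{core}
\av{\cC(X_{s_1})}\le CL^{1+7\varepsilon}\le CL^5 .
\end{equation}

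The position $X_{s_1}$ costs less than $x$, and we use it to improve $b$. Let
$(b,r_0)$ be admissible with $r_0\ge L^{1+5\varepsilon}$. For
$4r_0\le R\le\Lambda$ put
\[
Y=x+\theta\big(|X_{s_1}-x|/R\big)(X_{s_1}-x),\qquad
\mathcal E=\{|X_{s_1}-x|>R/2\}.
\]
Then $|Y-x|\le R$, and $Y=X_{s_1}$ outside $\mathcal E$. Therefore
\[
\cC(Y)\le C\,\cC(X_{s_1})+C\Lambda\one_{\mathcal E}.
\]
On $\mathcal E$ we have
\[
\frac{R\mu_{s_1}}4\le\int_{|y-x|\ge R/4}|y-x|\,d\nu_{s_1}
\le\sum_{m\ge0}2^{m-1}R\,N_{s_1}(2^{m-2}R),
\]
where the sum has finitely many nonzero terms. Admissibility and Lemma
\ref{lhole} now give
\[
\Lambda\Pr(\mathcal E)\le\frac{C\Lambda s_1b}{\ell^3R^2}+CL^{-33}
\le CL^{-2\varepsilon}b+CL^{-33}.
\]
By (\ref{core}) and Lemma \ref{lfar}, the pair
$\big(C(L^5+L^{-2\varepsilon}b),\,32r_0\big)$ is admissible.

Start from $(CL^7,8L^{1+5\varepsilon})$ and repeat this step
$\lceil1/\varepsilon\rceil$ times. We find that $(CL^5,CL^{1+5\varepsilon})$ is
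admissible. With this pair and $s=s_2$, inequalities (\ref{spread}) and
(\ref{cost}) give
\[
\av{\sigma_{s_2}^2}\le CL^{2+10\varepsilon},\qquad
\av{\cC(X_{s_2})}\le CL^{-1+14\varepsilon}.
\]
So $X=X_{s_2}$ satisfies (\ref{goal}), and the proof of Lemma \ref{lpos} is
complete. \qed

\end{document}
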